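\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dt}{\widetilde D}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\begin{center}
{\Large\bf Ray class theta function identities and Legendre's theorem}\\[3mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf ABSTRACT}
\end{center}
\begin{quote}
The theorem of Taormina and Wilson which relates ray class theta functions of
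two imaginary quadratic fields is given a short elementary proof, valid for
every admissible pair of conductors. Its two sides are written as sums over
one set of ideals of a biquadratic field, and are shown to agree term by term
by means of Legendre's theorem on conics and quadratic reciprocity. Class
field theory, induced characters, L-functions and modular forms are not used.
\end{quote}

\section{Introduction}

The unitary minimal Virasoro characters at levels 3, 4 and 5 satisfy certain
quadratic identities, found by Taormina \cite{T}. Taormina and Wilson
\cite{TW} traced these, and an infinite family of further identities, to a
general theorem on two imaginary quadratic fields $\K$ and $\K'$. That
theorem, Theorem 4.3 both in their paper and in this one, has the form
\begin{equation}\label{shape}
\theta(A[J])-\theta(S[J])=\theta(A'[J'])-\theta(S'[J']).
\end{equation}
Here $A$ is a subgroup of a ray class group of $\K$ and $S$ is a coset of it,
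$A'$ and $S'$ are their counterparts for $\K'$, and $J$, $J'$ are the two
relative norms of an ideal of $\K\K'$.

The argument outlined in \cite{TW} turns ray class characters into Galois
characters by Artin reciprocity. Suitable pairs of these induce the same
character over $\Q$, and so have the same Artin L-function. Fourier inversion
and an inverse Mellin transform then give (\ref{shape}). The details are left
to a companion paper, which we have not been able to consult. Coincidences of
this kind for individual characters were studied earlier by Shintani
\cite{Sh} and Cohen \cite{C}. A concise recent account is that of Kumar and
Wiese \cite{KW} (see also Rohrlich \cite{R}), which uses ray class fields,
Artin reciprocity, induced representations and newforms. To reach
(\ref{shape}) from there, one must still match the characters belonging to
the two given conductors, using the conductor formula for an induced
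representation. Some particular identities have elementary $q$-series proofs
\cite{T,M}, but we know of no earlier elementary proof of the general theorem.

In this paper we compare coefficients directly. After an easy cancellation,
both sides of (\ref{shape}) become sums over the same ideals of $\K\K'$, each
counted with a sign $1$, $-1$ or $0$. It remains to see that $\K$ and $\K'$
assign the same sign. Given the relevant $\alpha\in\K$, Legendre's theorem
provides $\alpha'\in\K'$ with $\alpha'\bar\alpha'=\alpha\bar\alpha$, and then
\begin{equation}\label{key}
\begin{aligned}
(\alpha+\alpha')(\alpha+\bar\alpha')
  &=(\alpha+\bar\alpha+\alpha'+\bar\alpha')\,\alpha,\\
(\alpha+\alpha')(\bar\alpha+\alpha')
  &=(\alpha+\bar\alpha+\alpha'+\bar\alpha')\,\alpha'.
\end{aligned}
\end{equation}
So $\alpha$ and $\alpha'$ are the two relative norms of a single number, up to
a common {\em rational} factor. For this reason quadratic reciprocity over
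$\Q$ is the only reciprocity law needed.

The individual devices are not new. The identity (\ref{key}) is a form of
Hilbert's Theorem 90, known in the study of norms from biquadratic extensions
(cf.\ \cite{MS,DMSS}). Our use of Legendre's theorem follows a classical proof
of Gauss's principal genus theorem (see \cite{Le}), and the lifting argument
in Lemma \ref{lift} adapts the usual computation of norms of local units
\cite[Ch.~V]{LF}. What we add is the observation that together they prove
(\ref{shape}), once the condition imposed on the conductors in \cite{TW} is
read as an equality between two ideals of $\K\K'$.

Section 2 gives the definitions and lists the classical facts that we quote;
no result of \cite{TW} is assumed. Section 3 interprets the condition on the
conductors. The theorem is proved in Section 4 and illustrated in Section 5.

\section{Quadratic fields and ray class theta functions}

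\subsection{The fields and their norm maps}

Let $\K=\Q[\sqrt D]$ and $\K'=\Q[\sqrt{D'}]$, where $D\ne D'$ are negative
square free integers. Put $\LL=\K\K'$ and let $\K''=\Q[\sqrt{DD'}]$ be its
real quadratic subfield. The three quadratic fields have discriminants
$\Dt,\Dt',\Dt''$ and Kronecker symbols $\phi,\phi',\phi''$. We write $N$ and
$N'$ for the norms from $\LL$ to $\K$ and to $\K'$, $\Tr$ for the trace from
$\LL$ to $\K$, and $\nm H$ for the absolute norm of an ideal $H$. Ideals may
be fractional, and a bar is complex conjugation. Whatever is defined or proved
for $\K$ has a primed version for $\K'$.

Besides factorisation of ideals, the Chinese Remainder Theorem and Hensel's
lemma, we use the following facts.

\begin{itemize}
\item[(a)] {\em Quadratic reciprocity.} The symbols $\phi,\phi',\phi''$ are
primitive Dirichlet characters of conductors $|\Dt|,|\Dt'|,\Dt''$. One has
$\phi''(-1)=1$, and $\phi\phi'=\phi''$ on numbers prime to $\Dt\Dt'$.

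\item[(b)] {\em Discriminants} \cite{W}. The discriminant of $\LL$ is
$\Dt\Dt'\Dt''$. The exponents of a prime $p$ in the three factors are, in some
order, $0,k,k$ with $k\ge0$, or else $p=2$ and they are $2,3,3$.

\item[(c)] {\em The different} \cite[Ch.~III]{LF}. The different $\dd$ of
$\LL/\K$ is divisible by just the ramified primes, and $\Delta=N\dd$ is the
relative discriminant. For ideals $Z$ of $\LL$ and $C$ of $\K$, one has
$\Tr Z\subset C$ if and only if $Z\subset C\dd^{-1}$. Differents multiply in
towers, so that, with (b),
\begin{equation}\label{tower}
\Dt\,\dd^2=\Dt'\,\dd'^{\,2},\qquad \nm\Delta\,\Dt=\Dt'\Dt''.
\end{equation}

\item[(d)] {\em Unramified norms} \cite[Ch.~V, \S2]{LF}. If $p\nmid\Dt$ and
$f\ge0$, the norm maps the units of $\OO_\K\otimes\Z_p$ which are $1$ modulo
$p^f$ onto the units of $\Z_p$ which are $1$ modulo $p^f$. In particular,
$x^2-Dy^2$ represents every $p$-adic number of even valuation.

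\item[(e)] {\em Legendre's theorem} \cite[Ch.~IV, \S3]{CA}. If
$n\in\Q^\times$ and the conic $x^2-Dy^2=n$ has points over $\mathbb R$ and
over every $\Q_p$, then it has a rational point. This point may be taken as
close as we wish to given $p$-adic points at finitely many $p$. (Parametrise
the conic by the lines through one rational point, and approximate the slopes.)
\end{itemize}

\subsection{Ray classes and admissible conductors}

We recall the definitions of \cite{TW}. For an integral ideal $F$ of $\K$, let
$\K_{1,F}$ be the group of $\alpha\in\K^\times$ with $v_P(\alpha-1)\ge v_P(F)$
at all primes $P\mid F$. The {\em ray class group} $\mathcal C_F(\K)$ is the
group of ideals prime to $F$, modulo those generated by elements of
$\K_{1,F}$. The class of $H$ is $[H]_F$. For $W\subset\mathcal C_F(\K)$ and
$d>0$, put
\[
\theta(W;d)=\sum_{H\subset\OO_\K,\ [H]_F\in W}q^{\nm H/d}.
\]

The ray class character $\psi$ of $\K$ is given, on ideals prime to $2DD'$, by
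\begin{equation}\label{psi}
\psi(H)=\phi'(\nm H)=\phi''(\nm H).
\end{equation}
The two expressions agree because $\phi(\nm H)=1$. Let $F_\psi$ be the
conductor of $\psi$. Thus $F\subset F_\psi$ means that $\psi$ defines a
character of $\mathcal C_F(\K)$. If also $F=\bar F$, put
\[
A_F=\{[B/\bar B]_F\mid\psi(B)=1\},\qquad
S_F=\{[B/\bar B]_F\mid\psi(B)=-1\},
\]
where $B$ runs over the ideals prime to $F$.

\begin{Definition}
A pair $(F,F')$ of integral ideals of $\K$ and $\K'$ is {\em admissible} if
\[
F=\bar F\subset F_\psi,\qquad F'=\bar F'\subset F_{\psi'},\qquad
\nm F\,\Dt=\nm{F'}\,\Dt'.
\]
\end{Definition}

An admissible pair is fixed from now on.

\section{From admissible conductors to norms}

\subsection{The primes dividing the conductors}

The first lemma is a case of the conductor-discriminant formula. We check it
by hand, so that class field theory does not enter here either.

\begin{Lemma}\label{disc}
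$\Delta$ divides $F$.
\end{Lemma}

\begin{Proof}
Both ideals are self-conjugate, so their squares are generated by their norms.
Let $e,e',e''$ be the exponents of a prime $p$ in $\Dt,\Dt',\Dt''$. By
(\ref{tower}) we must show that $v_p(\nm F)\ge e'+e''-e$. By (b), this is
trivial if $e'$ or $e''$ is zero, so suppose that neither is.

Let $\phi'_p,\phi''_p$ be the $p$-components of $\phi',\phi''$, of conductors
$p^{e'},p^{e''}$. If $\beta$ is a unit of $\OO_\K\otimes\Z_p$ which is $1$
modulo $F\otimes\Z_p$, then
\[
\phi'_p(\beta\bar\beta)=\phi''_p(\beta\bar\beta)=1.
\]
To see this, apply (\ref{psi}) to an integer of $\K$ which is close to $\beta$
at $p$ and close to $1$ at the other primes dividing $2DD'\nm F$; such an
integer lies in $\K_{1,F}$. By (b), there are three cases.

If $e=0$, the $p$-part of $F$ is some $p^f\OO_\K$. Then (d) gives
$f\ge e'=e''$, as required.

If $p=2$ and $e=2$, take $\beta=3+2\sqrt D$. Its norm is $5$ modulo $8$, and
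$\phi'_2$ has conductor $8$. So $\beta-1\notin F\otimes\Z_2$, and
$v_2(\nm F)>v_2(4-4D)=3$. Here $e'+e''-e=4$.

If $p=2$ and $e=3$, take $\beta=1+\sqrt D$. Its norm is $3$ modulo $4$, and
one of $\phi'_2,\phi''_2$ has conductor $4$. So $\beta-1\notin F\otimes\Z_2$,
and $v_2(\nm F)>v_2(D)=1$. Here $e'+e''-e=2$.
\end{Proof}

By the lemma and its primed version, $\nm F\Dt=\nm{F'}\Dt'$ is divisible by
$\Dt'\Dt''$ and by $\Dt\Dt''$. Hence $\Dt''$ divides both $\nm F$ and
$\nm{F'}$. A prime not dividing $\Dt''$ has the same exponent in $\Dt$ and
$\Dt'$, and so the same exponent in $\nm F$ and $\nm{F'}$. These two norms
therefore have the same prime factors. We put
\[
m=\nm F\,\nm{F'}.
\]
Then $\Dt''\mid m$, and being prime to $F$, or to $F'$, is the same as being
prime to $m$. Moreover,
\begin{equation}\label{psim}
\psi(H)=\phi''(\nm H)\quad\text{for all $H$ prime to $m$},
\end{equation}
since both sides are ray class characters modulo $m$, and every ray class
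contains an ideal prime to $2DD'$. In the rest of this section and in the
next, $\alpha\equiv\beta \bmod k$ means that $(\alpha-\beta)/k$ is integral at
all primes dividing $m$.

\subsection{Approximation by norms}

Since $F^2=\nm F\OO_\K$, admissibility gives $F^2\Dt=F'^{\,2}\Dt'$ as ideals
of $\LL$. Dividing by the first equation of (\ref{tower}) and taking square
roots, we find that the two conductors determine the same ideal of $\LL$,
\begin{equation}\label{M}
M=F\dd^{-1}=F'\dd'^{\,-1}.
\end{equation}

\begin{Lemma}\label{lift}
For each $\alpha\in\K_{1,F}$ there is $\xi\in\OO_\LL$, prime to $m$, such that
\[
N\xi\in1+F,\qquad N'\xi\in1+F',\qquad N\xi\equiv\alpha\bmod 8m.
\]
\end{Lemma}

\begin{Proof}
By Lemma \ref{disc}, $M$ is integral and $NM=F^2\Delta^{-1}\subset F$. By (c),
$\Tr M\subset F$. So $N(1+x)=1+\Tr x+Nx$ lies in $1+F$ for all $x\in M$. By
(\ref{M}), the same holds with $N'$ and $F'$. Any $\xi\in1+M$ thus meets all
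the requirements except perhaps the last.

Let $R$ be the product of the distinct primes dividing $\dd$. No proper
integral ideal of $\K$ divides $R$, so (c) gives $\Tr(MR)=F$. Also
$N(MR)=F\cdot F\Delta^{-1}\cdot NR$. A prime $P\mid F$ divides the third
factor if it ramifies in $\LL$, and the second if it does not. We may
therefore choose $x\in MR$ whose trace $s$ satisfies
\[
v_P(s)=v_P(F)<v_P(Nx)\quad\text{for all }P\mid F.
\]
For $y\in\OO_\K$ we have
\[
N(1+yx)-\alpha=s\,(cy^2+y-b),\qquad c=Nx/s,\quad b=(\alpha-1)/s.
\]
At each $P\mid F$ the polynomial in brackets is integral and reduces to $y-b$.
By Hensel's lemma and the Chinese Remainder Theorem, some $y$ makes it
divisible by as high a power of every such $P$ as we please. Take $\xi=1+yx$.
\end{Proof}

\section{Relations between the theta functions of the two fields}

\subsection{The sign of an ideal}

For an ideal $H$ of $\K$ prime to $m$, define its {\em sign} by
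\[
w(H)=\mathbf 1_{A_F}([H]_F)-\mathbf 1_{S_F}([H]_F),
\]
where $\mathbf 1_W$ is the indicator function of $W$. Multiplication by
$[B/\bar B]_F$ preserves $A_F$ and $S_F$ if $\psi(B)=1$, and exchanges them if
$\psi(B)=-1$. Hence
\begin{equation}\label{rule}
w(HB/\bar B)=\psi(B)\,w(H).
\end{equation}

Suppose that some prime $p\nmid m$ with $\phi''(p)=-1$ ramifies in $\K$ or in
$\K'$. By (b), it ramifies in both. The prime $P=\bar P$ of $\K$ above it has
$\psi(P)=-1$ by (\ref{psim}), so (\ref{rule}) gives $w=0$. Likewise $w'=0$,
and Proposition \ref{sign} and Lemma \ref{count} below are then trivial. In
proving them we may therefore assume, by (a), that
\begin{itemize}
\item[$(*)$] every prime $p\nmid m$ with $\phi''(p)=-1$ splits in one of
$\K,\K'$ and is inert in the other, so that the primes of $\LL$ above it have
absolute norm $p^2$.
\end{itemize}

\begin{Proposition}\label{sign}
If $X$ is an ideal of $\LL$ prime to $m$, then $w(NX)=w'(N'X)$.
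\end{Proposition}

\begin{Proof}
Suppose that $NX=\alpha B/\bar B$, with $\alpha\in\K_{1,F}$ and $B$ prime to
$m$. By symmetry, it is enough to show that $[N'X]_{F'}=[B'/\bar B']_{F'}$ for
some $B'$ prime to $m$ with $\psi'(B')=\psi(B)$. Dividing $X$ by the $\xi$ of
Lemma \ref{lift}, and $\alpha$ by $N\xi$, changes neither $B$ nor
$[N'X]_{F'}$. So we may assume that $\alpha\equiv1\bmod 8m$.

\medskip\noindent
(i) We first find $B'$. Put $n=\alpha\bar\alpha=\nm X$ and consider the conic
$x^2-D'y^2=n$. It has real points since $n>0$. It also has points over every
$\Q_p$:
\begin{itemize}
\item If $p\mid m$, then $n\in1+8m\Z_p$. By Hensel's lemma there is a point
$(x_p,0)$ with $x_p\in1+4m\Z_p$.
\item If $p\nmid m$ and $\phi''(p)=1$, then $D/D'$ is a square in $\Q_p$, and
$n=\alpha\bar\alpha$ is a value of $x^2-Dy^2$.
\item If $p\nmid m$ and $\phi''(p)=-1$, then by $(*)$, $p\nmid\Dt'$ and
$v_p(\nm X)$ is even. So (d) applies.
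\end{itemize}
By (e) there is a rational point $(x,y)$ close to $(x_p,0)$ for all $p\mid m$.
Then $\alpha'=x+y\sqrt{D'}$ satisfies
\[
\alpha'\bar\alpha'=\alpha\bar\alpha,\qquad \alpha'\equiv1\bmod 4m,
\]
and in particular $\alpha'\in\K'_{1,F'}$. The ideal $N'X/\alpha'$ is prime to
$m$ and has absolute norm $1$. So its denominator is the conjugate of its
numerator $B'$, and $N'X=\alpha'B'/\bar B'$.

\medskip\noindent
(ii) We now compare $\psi'(B')$ with $\psi(B)$. Put
\[
\omega=\tfrac12(\alpha+\alpha')\in\LL,\qquad
t=\tfrac14(\alpha+\bar\alpha+\alpha'+\bar\alpha')\in\Q.
\]
Then $t\equiv1\bmod m$, so $t\ne0$ and $\phi''(t)=1$. By (\ref{key}),
$N\omega=t\alpha$ and $N'\omega=t\alpha'$. The ideal $Y=X/\omega$ therefore
has norms
\[
NY=t^{-1}B/\bar B,\qquad N'Y=t^{-1}B'/\bar B'.
\]
Consider $r=t\,\nm B\,\nm{B'}$, a rational number prime to $m$. Let $p\nmid m$
have $\phi''(p)=-1$. By $(*)$ and the symmetry of the last display, we may
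suppose that $p\OO_\K=P\bar P$ and that $p$ is inert in $\K'$. Then
$v_p(\nm{B'})$ is even. Also
\[
v_P(NY)=-v_p(t)+v_P(B)-v_{\bar P}(B)
\]
is even, because $P$ is inert in $\LL$, and it has the same parity as
$v_p(t\,\nm B)$. So $v_p(r)$ is even for every such $p$. Since
$\phi''(-1)=1$, it follows that $\phi''(r)=1$. By (\ref{psim}), this says that
$\psi(B)\psi'(B')=1$.
\end{Proof}

\subsection{A common range of summation}

For each $p\nmid m$, choose a prime $Q_p$ above $p$, taking it in $\K''$ if
$\phi''(p)=1$ and in $\LL$ if $\phi''(p)=-1$. Let $\G$ be the set of integral
ideals of $\LL$ each of whose prime factors divides some $Q_p$. This
definition is symmetric in $\K$ and $\K'$.

\begin{Lemma}\label{count}
Let the positive integer $n$ and the ideal $C$ of $\K$ be prime to $m$. Then
\[
\sum_{H\subset\OO_\K,\ \nm H=n}w(CH)=\sum_{X\in\G,\ \nm X=n}w(C\,NX).
\]
\end{Lemma}

\begin{Proof}
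Both ranges of summation are products over the prime powers in $n$. As $C$ is
arbitrary, we may treat one prime at a time, and so take $n=p^k$.

Let $\phi''(p)=1$. The nontrivial automorphism of $\LL/\K$ exchanges the two
primes of $\K''$ above $p$. So each prime of $\K$ above $p$ splits in $\LL$,
and just one of its two factors divides $Q_p$. Hence $X\mapsto NX$ is a
bijection between the two ranges.

Let $\phi''(p)=-1$. By $(*)$, the sum on the right is empty for odd $k$, and
has the single term $X=Q_p^{k/2}$ for even $k$. If $p$ is inert in $\K$, then
$NQ_p=p\OO_\K$ and the sum on the left is the same. If $p$ splits in $\K$,
write $p\OO_\K=P\bar P$ with $NQ_p=P^2$. Then $\psi(\bar P)=-1$, and by
(\ref{rule}) the sum on the left is
\[
\sum_{j=0}^k w\bigl(CP^k(\bar P/P)^j\bigr)=w(CP^k)\sum_{j=0}^k(-1)^j.
\]
This is $0$ for odd $k$ and $w(C\,NQ_p^{k/2})$ for even $k$.
\end{Proof}

\subsection{The theorem of Taormina and Wilson}

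\begin{Theorem}\label{main}
Suppose that $(F,F')$ is admissible, and that the integral ideal $I$ of
$\K\K'$ is prime to $FF'$. Then, with $J=NI$ and $J'=N'I$,
\[
\theta(A_F[J]_F;d)-\theta(S_F[J]_F;d)
=\theta(A'_{F'}[J']_{F'};d)-\theta(S'_{F'}[J']_{F'};d).
\]
This is an identity of power series in $q^{1/d}$, and so holds whatever the
scale factor $d$.
\end{Theorem}

\begin{Proof}
If $n$ is not prime to $m$, then $q^{n/d}$ occurs on neither side. Otherwise
its coefficient on the left is the sum of $w(H/J)$ over the integral ideals
$H$ of norm $n$, and similarly on the right. By Lemma \ref{count} and its
primed version, the two coefficients are
\[
\sum_{X\in\G,\ \nm X=n}w\bigl(N(X/I)\bigr)
\qquad\text{and}\qquad
\sum_{X\in\G,\ \nm X=n}w'\bigl(N'(X/I)\bigr).
\]
By Proposition \ref{sign}, these agree term by term.
\end{Proof}

\section{An example}

Take $\K=\Q[\rho]$ with $\rho=\sqrt{-2}$, $\K'=\Q[i]$, $F=4\OO_\K$ and
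$F'=4(1+i)\OO_{\K'}$. The ideals of non-zero sign are as follows. In $\K$ the
integral ones have unique generators $1+4j+2k\rho$, with $j,k\in\Z$, and signs
$(-1)^k$. In $\K'$ they have unique generators $1+4j+4ki$ and signs
$(-1)^{j+k}$. With $I=\OO_\LL$ and $d=8$, Theorem \ref{main} reads
\[
\sum_{j,k\in\Z}(-1)^k\,q^{((4j+1)^2+8k^2)/8}
=\sum_{j,k\in\Z}(-1)^{j+k}\,q^{((4j+1)^2+16k^2)/8}.
\]
This is the last of the three relations in \cite[\S5.1]{TW}, from which the
identities between Virasoro characters at levels 3 and 4 are derived there.

The cancellation of Lemma \ref{count} appears at norm $9$. In $\K$ the ideals
$(1+2\rho)$, $(3)$, $(1-2\rho)$ contribute $-1+1-1$, while in $\K'$ the ideal
$(3)$ contributes $-1$. The identity (\ref{key}) can be seen at norm $41$. For
$\alpha=-3+4\rho$ and $\alpha'=5+4i$ we have $t=1$, so these numbers are the
two norms of $\omega=1+2\rho+2i$. Both have sign $1$, in agreement with
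Proposition \ref{sign}.

\section{Conclusions}

The relations of Taormina and Wilson follow, for all admissible conductors,
from the arithmetic of one rational conic and one Dirichlet character. No
number field larger than $\K\K'$ is involved. The proof also accounts for the
condition $\nm F\Dt=\nm{F'}\Dt'$ without reference to Artin conductors: it
makes $F$ and $F'$ the two traces of the single ideal $M$ in (\ref{M}). We
have considered only the two imaginary fields, as in \cite{TW}, and not the
indefinite theta series attached to $\K''$.

\begin{thebibliography}{99}

\bibitem{T} A.~Taormina, {\em New identities between unitary minimal Virasoro
characters}, Commun. Math. Phys. {\bf 165} (1994) 69--82.

\bibitem{TW} A.~Taormina and S.M.J.~Wilson, {\em Virasoro character identities
and Artin L-functions}, Commun. Math. Phys. {\bf 196} (1998) 77--103. The
numbering used here is that of arXiv:physics/9706004.

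\bibitem{Sh} T.~Shintani, {\em On certain ray class invariants of real
quadratic fields}, J. Math. Soc. Japan {\bf 30} (1978) 139--167.

\bibitem{C} H.~Cohen, {\em $q$-identities for Maass waveforms}, Invent. Math.
{\bf 91} (1988) 409--422.

\bibitem{KW} M.~Kumar and G.~Wiese, {\em K\"ohler's conjecture on Hecke theta
series of weight one}, arXiv:2601.05708.

\bibitem{R} D.E.~Rohrlich, {\em Almost abelian Artin representations of $\Q$},
Michigan Math. J. {\bf 68} (2019) 127--145.

\bibitem{M} E.~Mortenson, {\em Threefield identities and simultaneous
representations of primes by binary quadratic forms}, arXiv:1208.1412.

\bibitem{MS} A.~Merkurjev and F.~Scavia, {\em The Massey vanishing conjecture
for fourfold Massey products modulo 2}, arXiv:2301.09290; and {\em Degenerate
fourfold Massey products over arbitrary fields}, arXiv:2208.13011, Appendix~A.

\bibitem{DMSS} R.~Dwilewicz, J.~Min\'a\v{c}, A.~Schultz and J.~Swallow,
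{\em Hilbert 90 for biquadratic extensions}, arXiv:math/0510154.

\bibitem{Le} F.~Lemmermeyer, {\em The development of the principal genus
theorem}, in: The Shaping of Arithmetic after C.F.~Gauss's Disquisitiones
Arithmeticae, Springer (2007).

\bibitem{LF} J.-P.~Serre, {\em Local Fields}, Graduate Texts in Mathematics
67, Springer (1979).

\bibitem{W} K.S.~Williams, {\em Integers of biquadratic fields}, Canad. Math.
Bull. {\bf 13} (1970) 519--526.

\bibitem{CA} J.-P.~Serre, {\em A Course in Arithmetic}, Graduate Texts in
Mathematics 7, Springer (1973).

\end{thebibliography}

\end{document}
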